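\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\reff}{R_{\mathrm{eff}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}

\title{Asymptotics of cover times via records\\ of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the cover time of a graph $G=(V,E)$ is asymptotic to $|E|M^2$, where $M$ is the expected maximum of the Gaussian free field, whenever the maximal hitting time is negligible compared with the cover time. This theorem is due to Ding for bounded-degree graphs and trees, and to Zhai in general. We run Matthews' argument with the vertices ranked by an independent free field, and evaluate the resulting sum of hitting times by Gaussian integration by parts. This gives $|E|M^2\le \tcov\le |E|(M+3\sqrt R)^2$ on every connected graph, where $R$ is the resistance diameter. Exponential concentration follows as well. The proof uses no local times, isomorphism theorems or metric graphs.
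\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with at least two vertices. We run simple random walk on $G$, either in discrete time or in continuous time with jump rate one; everything below applies to both. Write $T_v$ for the first time $t\ge0$ at which the walk is at $v$, so that $\taucov=\max_v T_v$ is the time it needs to see the whole graph. Put
\[
H(u,v)=\E_uT_v,\qquad \thit(G)=\max_{u,v}H(u,v),\qquad \tcov(G)=\max_u\E_u\taucov .
\]
The last quantity is the \emph{cover time} of $G$.

The Gaussian free field (GFF) pinned at a vertex $v_0$ is the centered Gaussian vector $\{\eta_v\}_{v\in V}$ with $\eta_{v_0}=0$ for which $\E(\eta_u-\eta_v)^2$ is the effective resistance $\reff(u,v)$. Set
\[
M=\E\max_{v}\eta_v,\qquad R=\max_{u,v}\reff(u,v).
\]
The field $\{\eta_v-\eta_u\}_{v\in V}$ is the GFF pinned at $u$, so $M$ is the same for every choice of $v_0$. We prove the following results.

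\begin{theorem}\label{thm-asympt}
Every finite connected graph satisfies
\begin{equation}\label{eq-main}
|E|M^2\le \tcov(G)\le |E|\bigl(M+3\sqrt R\bigr)^2 .
\end{equation}
Consequently, if $G_n=(V_n,E_n)$ are connected graphs with $\thit(G_n)=o(\tcov(G_n))$, then
\begin{equation}\label{eq-asympt}
\tcov(G_n)=(1+o(1))\,|E_n|\Bigl(\E\max_{v\in V_n}\eta_v\Bigr)^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-conc}
For every finite connected graph, every starting vertex and every $\lambda\ge1$,
\[
\P\Bigl(\bigl|\taucov-|E|M^2\bigr|\ge |E|\bigl(10M\sqrt{\lambda R}+30\lambda R\bigr)\Bigr)\le 2e^{-\lambda}.
\]
\end{theorem}

\begin{cor}\label{cor-conc}
In the same setting, for every $\lambda\ge0$,
\begin{align*}
\P\bigl(\bigl|\taucov-|E|M^2\bigr|\ge\lambda|E|M\sqrt R\bigr)&\le 3e^{-\lambda/90},\\
\P\bigl(|\taucov-\tcov|\ge\lambda\sqrt{\tcov\thit}\bigr)&\le 5e^{-\lambda/90}.
\end{align*}
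\end{cor}

\begin{remark}
For graphs of bounded degree, (\ref{eq-asympt}) is the main theorem of Ding \cite[Theorem 1.1]{Ding14}. On a tree, $R$ is the diameter, and Corollary \ref{cor-conc} gives the concentration bounds of \cite[Theorem 1.2 and Corollary 1.3]{Ding14}. For general graphs, (\ref{eq-asympt}) and Theorem \ref{thm-conc} (with unspecified constants) are due to Zhai \cite{Zhai18}. Our contribution is the proof.
\end{remark}

The strategy is as follows. Sample a GFF independently of the walk, and at each moment call the unvisited vertex with the highest field value the \emph{target}. The walk has covered the graph when it runs out of targets. So the expected time to cover equals the expected sum of $H$ over consecutive targets. Now take the two expectations in the other order, and freeze the order in which the walk discovers the vertices. The targets are then the records of the field, read backward along that order. Hitting times are essentially covariances of the field, and integration by parts turns the sum over records into a telescoping sum of squared running maxima. Its value is $|E|\,\E(\max_v\eta_v)^2$, up to an error that is small for \emph{every} order of discovery. Thus we need no information about how the walk explores the graph.

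\subsection{Related work}

Ding, Lee and Peres \cite{DLP12} discovered that $\tcov$ is comparable to $|E|M^2$ on all graphs, and they proved the upper bound in (\ref{eq-asympt}). Their work rests on the generalized second Ray--Knight theorem \cite{EKMRS00} and, for the lower bound, on majorizing measures. Ding \cite{Ding14} obtained the sharp lower bound for bounded degrees. He combined the Ray--Knight theorem with a detection estimate for the field, an enumeration of Eulerian circuits, sprinkling, and the concentration theorem of Aldous \cite{Aldous91}. For trees he used a stochastic domination of local times by the field.

Zhai \cite{Zhai18} proved that domination on all graphs, by subdividing the edges and applying both Ray--Knight theorems. It also follows from Lupu's earlier work on metric graphs \cite{Lupu16}; see \cite{Zeitouni} for an exposition of this route. It is the simplest previous proof of (\ref{eq-asympt}) that we know of. It requires the isomorphism theorem, its extension to the interior of the edges, the strict positivity of local times on the range of the extended process, and a concentration estimate for the inverse local time. None of these is used here, nor is any other result of the papers just mentioned.

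The closest ancestor of our argument is the method of Matthews \cite{Matthews88}; see also \cite[Section 2.6]{AF}. He ranks the vertices uniformly at random and splits the walk at the visits to successive targets. This bounds both the mean and the moment generating function of $\taucov$. Lemma \ref{lem-targets} below is his decomposition. What we add is the choice of the GFF as the ranking, together with the computation in Section \ref{sec-records}. Earlier elementary approaches through hitting times include the $O((\log\log|V|)^2)$-approximation of Kahn, Kim, Lov\'asz and Vu \cite{KKLV00} and the chaining arguments of Lehec \cite{Lehec14}. These do not identify the leading constant.

\subsection{Preliminaries}\label{sec-prelim}

Everything in this subsection is classical. Throughout, $N=|V|$, and the field is pinned at the starting vertex $v_0$ of the walk.

\medskip\noindent\emph{Covariances and hitting times.}
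Let $c_{uv}$ be the number of edges joining $u$ and $v$, with loops counted twice. Let $d_u=\sum_vc_{uv}$, and let $Lf(u)=\sum_v c_{uv}(f(u)-f(v))$ be the Laplacian. The covariance $\Gamma(u,v)=\E\eta_u\eta_v$ is the Green function of $L$ (see, e.g., \cite[Chapter 2]{LP}). That is, $\Gamma(\cdot,v)$ is the unique function $f$ with $f(v_0)=0$ and $Lf(u)=\one_{\{u=v\}}$ for all $u\ne v_0$. We have
\begin{equation}\label{eq-green}
2|E|\,\Gamma(u,v)=H(u,v_0)+H(v_0,v)-H(u,v)
\end{equation}
(cf.\ \cite[Chapter 2]{AF}). Indeed, conditioning on the first step gives $LH(\cdot,v)(u)=d_u$ for $u\ne v$. Since the values of any $Lf$ sum to zero, $LH(\cdot,v)(u)=d_u-2|E|\one_{\{u=v\}}$ for all $u$. So the right side of (\ref{eq-green}), divided by $2|E|$, has the two properties that determine $\Gamma(\cdot,v)$.

We will use (\ref{eq-green}) in the form
\begin{equation}\label{eq-diff}
2|E|\bigl(\Gamma(u,u)-\Gamma(u,v)\bigr)=H(u,v)+H(v_0,u)-H(v_0,v).
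\end{equation}
Adding the same equation with $u$ and $v$ exchanged gives the commute time identity $H(u,v)+H(v,u)=2|E|\reff(u,v)$ of \cite{CRRST96}. Hence
\begin{equation}\label{eq-hit}
|E|R\le\thit\le2|E|R,
\end{equation}
and the antisymmetric part $A(u,v)=\frac12(H(u,v)-H(v,u))$ satisfies
\begin{equation}\label{eq-A}
A(u,v)=H(u,v)-|E|\reff(u,v),\qquad |A(u,v)|\le|E|R .
\end{equation}
By (\ref{eq-green}), the symmetry of $\Gamma$ says that $A(u,v)=A(u,v_0)-A(v,v_0)$. So, as in \cite{CTW93}, a vertex $v_*$ that maximizes $A(\cdot,v_0)$ satisfies
\begin{equation}\label{eq-vstar}
A(v_*,v)\ge0\qquad\text{for all }v\in V.
\end{equation}

\medskip\noindent\emph{Gaussian maxima.}
Let $g$ be a standard Gaussian vector in $\mathbb R^d$, let $F:\mathbb R^d\to\mathbb R$ be Lipschitz, and let $b\in\mathbb R^d$. Gaussian integration by parts \cite{Stein81} and the Gaussian Poincar\'e inequality \cite[Section 3.7]{BLM} state that
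\[
\E\bigl[\langle b,g\rangle F(g)\bigr]=\E\langle b,\nabla F(g)\rangle,\qquad \var F(g)\le\E|\nabla F(g)|^2 .
\]
Write $\eta_v=\langle b_v,g\rangle$, so that $\langle b_u,b_v\rangle=\Gamma(u,v)$ and $|b_v|^2=\reff(v_0,v)\le R$. Since $\reff(u,v)>0$ for $u\ne v$, the values of the field are almost surely distinct. For a nonempty deterministic set $U\subseteq V$, let $y(U)$ be the vertex of $U$ at which $\eta$ is largest. Then $\eta_{y(U)}=\max_{v\in U}\langle b_v,g\rangle$ is a Lipschitz function of $g$, with gradient $b_{y(U)}$ almost everywhere. Therefore
\begin{align}
\E\bigl[\eta_u\,\eta_{y(U)}\bigr]&=\E\,\Gamma(u,y(U))\qquad\text{for all }u\in V,\label{eq-ibp}\\
\var\bigl(\eta_{y(U)}\bigr)&\le R.\label{eq-var}
\end{align}

\subsection{Outline of the paper}

Section \ref{sec-records} contains the Gaussian computation, for a deterministic ordering of the vertices. In Section \ref{sec-cover} we apply it to the order of discovery and prove Theorem \ref{thm-asympt}. Section \ref{sec-conc} adds an exponential moment bound, which yields Theorem \ref{thm-conc} and Corollary \ref{cor-conc}. Section \ref{sec-discussion} raises two questions.

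\section{Records of the Gaussian free field}\label{sec-records}

In this section we estimate the expected sum of hitting times between consecutive records of the field. Fix a deterministic ordering $x=(x_1,\dots,x_N)$ of $V$, so that only the field is random. Put $y_0=v_0$ and
\begin{equation}\label{eq-y}
y_k=y(\{x_k,\dots,x_N\}),\qquad Z_k=\eta_{y_k}=\max_{j\ge k}\eta_{x_j}\qquad(1\le k\le N).
\end{equation}
Thus $Z_1=\max_v\eta_v$ and $y_N=x_N$. For $1\le k<N$,
\begin{equation}\label{eq-either}
\text{either}\quad y_k=x_k\quad\text{or}\quad y_k=y_{k+1}.
\end{equation}
The sum of interest and its mean are
\[
W(x,\eta)=\sum_{k=0}^{N-1}H(y_k,y_{k+1}),\qquad w(x)=\E W(x,\eta).
\]
The error term will be expressed through the jumps of the running maximum:
\[
D_k=Z_k-Z_{k+1}\ge0,\qquad Q(x)=\sum_{k=1}^{N-1}\E D_k^2 .
\]

\subsection{A telescoping identity}

\begin{lemma}\label{lem-identity}
For every ordering $x$,
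\[
w(x)=|E|\,\E\Bigl[\bigl(\max_v\eta_v\bigr)^2\Bigr]+|E|\,Q(x)+A(v_0,x_N).
\]
\end{lemma}

\begin{proof}
Let $1\le k<N$, and note that $Z_k^2-Z_{k+1}^2+D_k^2=2\eta_{y_k}(Z_k-Z_{k+1})$. Hence
\begin{align*}
|E|\,\E\bigl[Z_k^2-Z_{k+1}^2+D_k^2\bigr]
&=2|E|\,\E\bigl[\eta_{x_k}(Z_k-Z_{k+1})\bigr]&&\text{by (\ref{eq-either})}\\
&=2|E|\,\E\bigl[\Gamma(x_k,y_k)-\Gamma(x_k,y_{k+1})\bigr]&&\text{by (\ref{eq-ibp})}\\
&=2|E|\,\E\bigl[\Gamma(y_k,y_k)-\Gamma(y_k,y_{k+1})\bigr]&&\text{by (\ref{eq-either})}\\
&=\E\bigl[H(y_k,y_{k+1})+H(v_0,y_k)-H(v_0,y_{k+1})\bigr]&&\text{by (\ref{eq-diff})}.
\end{align*}
In the first and third equalities, the two integrands agree if $y_k=x_k$, and both vanish if $y_k=y_{k+1}$. Now sum over $1\le k<N$. Both sides telescope, and $\E Z_N^2=\reff(v_0,x_N)$, so
\[
|E|\bigl(\E Z_1^2-\reff(v_0,x_N)+Q(x)\bigr)=w(x)-H(v_0,x_N).
\]
By (\ref{eq-A}), this is the stated identity.
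\end{proof}

\subsection{Jumps of the running maximum}

The running maximum travels a mean distance $M$, and its fluctuations are at most of order $\sqrt R$. This suggests cutting its range into pieces of length $\sqrt R$.

\begin{lemma}\label{lem-jumps}
For every ordering $x$, we have $Q(x)\le 6M\sqrt R+6R$.
\end{lemma}

\begin{proof}
The means $m_k=\E Z_k$ are nonincreasing, with $m_1=M$ and $m_N=0$. Group the indices $k\in\{1,\dots,N\}$ by the value of $\lfloor m_k/\sqrt R\rfloor$. This gives at most $M/\sqrt R+1$ intervals, so it suffices to show that each interval $\{i,\dots,j\}$ contributes at most $6R$ to $Q(x)$. Since the $D_k$ are nonnegative, (\ref{eq-var}) gives
\[
\sum_{k=i}^{j-1}\E D_k^2\le\E(Z_i-Z_j)^2=(m_i-m_j)^2+\var(Z_i-Z_j)\le R+4R .
\]
If $j<N$ there is one more term. It satisfies $D_j=(\eta_{x_j}-Z_{j+1})_+\le|\eta_{x_j}-\eta_{x_{j+1}}|$, so $\E D_j^2\le R$.
\end{proof}

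Together, the two lemmas show that $w(x)$ depends only weakly on $x$.

\begin{prop}\label{prop-w}
For every ordering $x$,
\[
|E|M^2+A(v_0,x_N)\le w(x)\le|E|\bigl(M+3\sqrt R\bigr)^2 .
\]
In particular, $\bigl|w(x)-|E|M^2\bigr|\le|E|(6M\sqrt R+9R)$.
\end{prop}

\begin{proof}
By (\ref{eq-var}), $M^2\le\E[(\max_v\eta_v)^2]\le M^2+R$. Insert this into Lemma \ref{lem-identity}, along with $0\le Q(x)\le6M\sqrt R+6R$ and $|A(v_0,x_N)|\le|E|R$.
\end{proof}

\section{From records to cover times}\label{sec-cover}

In this section we bring in the walk, started at $v_0$ and independent of $\eta$. Let $(\mathcal F_t)$ be its filtration, and let $\xi=(\xi_1,\dots,\xi_N)$ list the vertices in the order of their first visits. Define $y_0,\dots,y_N$ as in (\ref{eq-y}) with $x=\xi$, and let $S_k=T_{y_k}$. Then $S_0=0$ and $S_N=T_{\xi_N}=\taucov$.

\begin{lemma}\label{lem-targets}
Fix a realization of $\eta$ with distinct values. Then $S_0\le\dots\le S_N$ are stopping times. For $0\le k<N$, the vertices $y_k$ and $y_{k+1}$ are $\mathcal F_{S_k}$-measurable. Given $\mathcal F_{S_k}$, the increment $S_{k+1}-S_k$ is distributed as the hitting time of $y_{k+1}$ by a walk started at $y_k$.
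\end{lemma}

\begin{proof}
The vertices $y_0$ and $y_1$ do not depend on the walk, which settles $k=0$. Let $1\le k<N$. At the stopping time $T_{\xi_k}$, the set of unvisited vertices is $\{\xi_{k+1},\dots,\xi_N\}$. So at that time $y_{k+1}$ is known and has not yet been visited. It follows that $S_{k+1}$ is a stopping time. Since $T_{\xi_k}\le S_k$, it also follows that $y_{k+1}$ is $\mathcal F_{S_k}$-measurable.

By (\ref{eq-either}), either $S_k=T_{\xi_k}<S_{k+1}$ or $S_k=S_{k+1}$. In both cases $S_{k+1}$ is the first time $t\ge S_k$ at which the walk is at $y_{k+1}$. The walk is at $y_k$ at time $S_k$, and the strong Markov property finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-asympt}]
Summing the increments in Lemma \ref{lem-targets} gives $\E_{v_0}\taucov=\E[W(\xi,\eta)\mid\eta]$ almost surely. Since $\xi$ and $\eta$ are independent, Fubini's theorem yields
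\begin{equation}\label{eq-mean}
\E_{v_0}\taucov=\E_{v_0}w(\xi).
\end{equation}
This holds for every starting vertex $v_0$, so Proposition \ref{prop-w} gives the upper bound in (\ref{eq-main}). For the lower bound, take $v_0=v_*$ in the same proposition and use (\ref{eq-vstar}). Finally, (\ref{eq-main}) and (\ref{eq-hit}) imply
\[
0\le\sqrt{\tcov}-\sqrt{|E|}\,M\le3\sqrt{|E|R}\le3\sqrt{\thit}.
\]
Dividing by $\sqrt{\tcov}$ proves (\ref{eq-asympt}).
\end{proof}

\section{Concentration for cover times}\label{sec-conc}

In this section we repeat the preceding argument with exponential moments in place of means. Write $h=\thit$. We need one standard estimate, a consequence of Kac's moment formula (see \cite{FP99}), and we include its proof.

\begin{claim}\label{claim-mgf}
For all $u,v\in V$ and $|\theta|\le1/(2h)$,
\[
\E_ue^{\theta T_v}\le\exp\bigl((\theta+2\theta^2h)H(u,v)\bigr).
\]
\end{claim}

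\begin{proof}
For an integer $j\ge1$ we have $T_v^j=j\int_0^\infty\one_{\{T_v>s\}}(T_v-s)^{j-1}\,ds$. In discrete time we use instead $T_v^j\le j\sum_{s\ge0}\one_{\{T_v>s\}}(T_v-s)^{j-1}$. In either case, the Markov property at time $s$ gives $\E_uT_v^j\le jH(u,v)\max_z\E_zT_v^{j-1}$. By induction, $\E_uT_v^j\le j!\,h^{j-1}H(u,v)$. Therefore
\[
\E_ue^{\theta T_v}\le1+\theta H(u,v)+H(u,v)\sum_{j\ge2}|\theta|^jh^{j-1}\le1+(\theta+2\theta^2h)H(u,v),
\]
and the claim follows from $1+a\le e^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conc}]
Let $|\theta|\le1/(2h)$. Fix $\eta$, and condition successively on $\mathcal F_{S_{N-1}},\dots,\mathcal F_{S_0}$. Lemma \ref{lem-targets} and Claim \ref{claim-mgf} give
\[
\E\Bigl[\exp\bigl(\theta\taucov-(\theta+2\theta^2h)W(\xi,\eta)\bigr)\Bigm|\eta\Bigr]\le1 .
\]
So the unconditional expectation is at most $1$ as well. We now condition on the walk instead, and apply Jensen's inequality to the average over $\eta$. This gives
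\[
\E\exp\bigl(\theta\taucov-(\theta+2\theta^2h)w(\xi)\bigr)\le1 .
\]
By Proposition \ref{prop-w}, $w(\xi)\le B:=|E|(M+3\sqrt R)^2$, and hence
\begin{equation}\label{eq-mgf}
\E\exp\bigl(\theta(\taucov-w(\xi))\bigr)\le\exp(2\theta^2hB).
\end{equation}
Choose
\[
\theta=\min\Bigl\{\sqrt{\frac{\lambda}{2hB}},\ \frac1{2h}\Bigr\},\qquad s=\sqrt{8\lambda hB}+4\lambda h,
\]
so that $2\theta^2hB\le\lambda$ and $\theta s\ge2\lambda$. Markov's inequality and (\ref{eq-mgf}), applied with $\theta$ and with $-\theta$, show that
\[
\P\bigl(|\taucov-w(\xi)|\ge s\bigr)\le2e^{-\lambda}.
\]
Since $h\le2|E|R$ and $\lambda\ge1$, we have $s\le|E|(4M\sqrt{\lambda R}+20\lambda R)$. The theorem follows on adding the deterministic bound $|w(\xi)-|E|M^2|\le|E|(6M\sqrt R+9R)$ from Proposition \ref{prop-w}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conc}]
Put $K=|E|M\sqrt R$, and choose $u,v$ with $\reff(u,v)=R$. Then $M\ge\E\max\{\eta_u,\eta_v\}=\sqrt{R/(2\pi)}$, so $|E|R\le\sqrt{2\pi}\,K$. For $\mu\ge1$, the threshold in Theorem \ref{thm-conc} with parameter $\mu$ is therefore at most $(10+30\sqrt{2\pi})\mu K\le90\mu K$. Taking $\mu=\lambda/90$ proves the first inequality for $\lambda\ge90$. For smaller $\lambda$ its right side exceeds $1$.

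By (\ref{eq-main}) and (\ref{eq-hit}), we have $K\le\sqrt{\tcov\thit}$ and $0\le\tcov-|E|M^2\le(6+9\sqrt{2\pi})K\le30K$. For $\lambda\ge30$, the second inequality thus follows from the first with $\lambda-30$ in place of $\lambda$, because $3e^{1/3}<5$. For smaller $\lambda$ its right side exceeds $1$.
\end{proof}

\section{Discussion and further questions}\label{sec-discussion}

The proofs apply unchanged to a connected network with arbitrary conductances $c_{uv}$, if $2|E|$ is read as $\sum_{u,v}c_{uv}$. They therefore cover every finite irreducible reversible Markov chain. We close with two directions that the argument leaves open.

\medskip\noindent\emph{Lower-order terms.}
Lemma \ref{lem-identity} and (\ref{eq-mean}) combine to give the exact formula
\[
\E_{v_0}\taucov=|E|\,\E\Bigl[\bigl(\max_v\eta_v\bigr)^2\Bigr]+|E|\,\E_{v_0}Q(\xi)+\E_{v_0}A(v_0,\xi_N).
\]
In particular, $\E_{v_0}\taucov-|E|M^2=|E|\,\E_{v_0}Q(\xi)+O(\thit)$. On the binary tree, Ding and Zeitouni \cite{DZ12} showed that $\sqrt{\taucov/|E|}$ and $M$ have different second-order terms. Lemma \ref{lem-jumps} ignores the law of $\xi$ and is too crude to detect this.

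\begin{question}
Can the second-order term of the cover time of the binary tree be obtained by estimating $\E_{v_0}Q(\xi)$ directly?
\end{question}

\noindent\emph{Repeated visits.}
Our argument looks only at first visits. It does not recover the domination of local times in \cite{Lupu16,Zhai18}, or the comparison of blanket and cover times in \cite{DLP12}.

\begin{question}
Is there an analogue of Lemma \ref{lem-identity} for the time needed to accumulate a prescribed local time at every vertex?
\end{question}

\end{document}
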